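\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{case}{Case}

\newlist{parts}{enumerate}{1}
\setlist[parts]{label=\textup{(\arabic{theorem}.\arabic*)},itemsep=1.5mm,topsep=1.5mm,leftmargin=*}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}}

\title{Planar graph drawings with quasi-polynomially many slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many edge slopes are needed to draw a planar graph with straight edges and no crossings.
We prove that one fixed set of $\Delta^{O(\log\Delta)}$ slopes suffices for all planar graphs with maximum degree at most $\Delta$, even when the embedding is prescribed.
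The best previous bound for all planar graphs was $2^{O(\Delta)}$, and smaller bounds were known only for special classes, such as $\Delta-1$ for outerplanar graphs.
Our drawings are small perturbations of circle packings.
We show that a fixed set of slopes for drawings of this kind must have size $\Delta^{\Omega(\log\Delta)}$.
\end{abstract}

\maketitle

\section{Introduction}

In a \emph{straight-line drawing} of a graph, the vertices are distinct points of the plane, and every edge is the segment between its end-vertices and contains no other vertex.
Two edges have the same \emph{slope} if they are parallel.
Wade and Chu \cite{WC} defined the \emph{slope number} of a graph as the least number of slopes in such a drawing.
It is not bounded in terms of the maximum degree $\Delta$, already for $\Delta=5$ \cite{BMW,PP}.

A drawing is \emph{planar} if its edges meet only at common end-vertices.
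The \emph{planar slope number} of a planar graph is the least number of slopes in its planar straight-line drawings.
Answering a question of Dujmovi\'c, Eppstein, Suderman and Wood \cite{DESW}, Keszegh, Pach and P\'alv\"olgyi \cite{KPP} proved that it is at most $2^{O(\Delta)}$.
They also constructed planar graphs that need $3\Delta-6$ slopes.
To our knowledge, their upper bound has not been improved; see \cite{BKKP} for a recent account.

Much more is known when the graph has a tree-like structure.
Knauer, Micek and Walczak \cite{KMW} proved that for $\Delta\ge 4$ every outerplanar embedding can be drawn with a fixed set of $\Delta-1$ slopes, and that this number is optimal.
Further bounds are $2\Delta$ for partial $2$-trees \cite{LLMN}, $O(\Delta^5)$ for planar partial $3$-trees \cite{JJKLTV}, $O(\Delta^2)$ for outer $1$-planar graphs \cite{DLM}, and $\max\{4,\Delta\}$ for Halin graphs other than $K_4$ and $O(\Delta^2)$ for nested pseudotrees \cite{CDDLM}.
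All these classes have treewidth at most $4$.
The case of $2$-outerplanar graphs is left open in \cite{CDDLM}.

The theorem of \cite{KMW} is tight for outerplanar drawings, and the problem it leaves is to get far below the exponential bound without assuming outerplanarity.
We do this for all planar graphs.
As in \cite{KMW}, the set of slopes depends only on $\Delta$, and the embedding is preserved.

\begin{mainthm}
For every $\Delta\ge 2$ there is a set $S$ of $\Delta^{O(\log\Delta)}$ slopes such that every planar graph with maximum degree at most $\Delta$ has a planar straight-line drawing using only slopes from $S$.
The drawing can be required to preserve any given planar embedding.
\end{mainthm}

This falls short of the polynomial bound asked for in \cite{KMW}, which remains open.
In Section~\ref{sec:limit} we prove that the Main Theorem is optimal, up to the constant in the exponent, for drawings that stay close to a circle packing.
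That result limits the method and is not a lower bound on the planar slope number.

Our starting point is the proof in \cite{KPP}, which builds on work of Malitz and Papakostas \cite{MP}.
It takes a circle packing and rounds each center to a grid whose mesh is proportional to the radius.
The bound is exponential because a disk can touch an exponentially smaller one, so the vector of an edge can have order $\Delta$ binary digits.
Before rounding, we move the small neighbors of each disk so that these digits vanish outside $O(\log\Delta)$ blocks of length $O(\log\Delta)$.
The number of blocks is bounded by the light-edge argument of Sleator and Tarjan \cite{ST}.
Moving the small neighbors forces us to move everything around them, and such moves are nested to a depth that is not bounded in terms of $\Delta$.
The main step of the proof, Lemma~\ref{lem:step}, shows that their errors need not add up.

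\section{Basic definitions}\label{sec:defs}

Let $d=\max\{3\Delta,100\}$.
Logarithms are to base $2$.
A real number is \emph{simple} if it equals $k2^j$ for integers $k,j$ with $\abs{k}\le d^{22}$.
Let $\Sigma$ consist of all sums of at most $1+\log d$ simple integers, each of absolute value at most $d^{4d}$.
Let $S$ be the set of slopes of the non-zero vectors in $\Sigma\times\Sigma$.
Each of these simple integers can be written with $0\le j\le 4d\log d$, so there are at most $(2d^{22}+1)(4d\log d+1)\le d^{24}$ of them.
Hence
\[
\abs{S}\le d^{48(1+\log d)}=\Delta^{O(\log\Delta)}.
\]

Let $G$ be a planar graph with maximum degree at most $\Delta$ and with a given embedding.
Its components can be drawn separately and then scaled and translated into the prescribed faces.
So we may assume that $G$ is connected and has at least three vertices.
Into every face, with boundary walk $v_1\ldots v_k$, insert a cycle $w_1\ldots w_k$ and join $w_i$ to $v_i$ and $v_{i+1}$, with indices modulo $k$.
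Triangulate the face bounded by the new cycle with a zigzag of chords.
Old degrees are tripled, and new vertices have degree at most $6$.
Take a triangle lying in the old outer face as the new outer face.
Thus we may assume from now on that $G$ is a plane triangulation with maximum degree at most $d$.

By the circle packing theorem \cite{Koebe}, there are disks $D_v$, one for each vertex $v$, with disjoint interiors and such that two disks touch exactly when their vertices are adjacent.
After a M\"obius transformation, the three outer vertices have disks of radius $1$, and all other disks are smaller and lie in the bounded gap between these three.
The centers give a planar straight-line drawing of $G$ with the given embedding.
We identify $v$ with the center of $D_v$, denote its radius by $r_v$, and write $\abs{pp'}$ for the distance between points $p$ and $p'$.
By the half-angle formula, the angle $\varphi$ at $v$ in an inner face $vww'$ satisfies
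\begin{equation}\label{eq:angle}
\sin^2\frac{\varphi}{2}=\frac{r_w}{r_v+r_w}\cdot\frac{r_{w'}}{r_v+r_{w'}}.
\end{equation}

The \emph{height} of a point $p$ above a vertex $u$ is $h_u(p)=\abs{up}-r_u$.
It is a $1$-Lipschitz function of $p$.
For a vertex $z\ne u$ we have $h_u(z)\ge r_z$, with equality if $z$ is a neighbor of $u$.

The next lemma collects the properties of the packing that we need.
Statement \ref{g:ring} is a weak form of the ring lemma \cite{RS,MP}.
The other bounds are polynomial in $d$.
In particular, \ref{g:two} says that no vertex is very close to two large disks.

\begin{lemma}\label{lem:geometry}
The following hold for all vertices $u,v,w,z$.
\begin{parts}
\item\label{g:gap}
If $u\ne v$, $r_u\ge r_v$, and $w\ne u$ is a neighbor of $v$, then $h_u(w)\ge r_v/d^3$.
\item\label{g:angle}
If $uvw$ is an inner face with $r_u\ge r_v\ge r_w$, then its angle at $v$ lies between $d^{-2}$ and $\pi/2$.
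\item\label{g:ring}
If $u$ and $v$ are adjacent, then $r_v\ge d^{-3d}r_u$.
\item\label{g:low}
If $z\ne u$ and $h_u(z)\le h\le r_u/2$, then some neighbor of $u$ has radius at most $3h$ and is within distance $5h$ of $z$.
\item\label{g:two}
If $u\ne v$, $r_u\ge r_v$, $z\ne v$, and $h_v(z)\le r_v/d^4$, then $h_u(z)\ge r_v/(2d^3)$.
\end{parts}
\end{lemma}

\begin{proof}
To prove \ref{g:gap}, scale so that $r_v=1$.
Let $g\ge 0$ be the distance between $D_u$ and $D_v$, and let $\alpha_0\in[0,\pi]$ be the angle $uvw$.
List consecutive neighbors $w=w_0,w_1,\ldots$ of $v$, turning away from the ray $vu$.
Let $\alpha_i$ be the angle from that ray to $vw_i$, measured in the direction of turning, and stop at the first $k$ with $\alpha_k\ge\pi/3$.
Then $k<d$, no $w_i$ equals $u$, and every $vw_iw_{i+1}$ is an inner face.
For an inner vertex $v$, this holds because each step turns by less than $\pi$.
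If $v$ is outer, then so is $u$, and we stop at the third outer vertex at the latest.

Let $s_i=r_{w_i}/(1+r_{w_i})$ and $\beta_i=\alpha_i+\sqrt g$.
We claim that $s_i\le\beta_i^2/2$.
This is clear if $\alpha_i\ge\pi/2$, so assume $\alpha_i<\pi/2$.
The disk $D_u$ contains a unit disk centered on the ray $vu$ at distance $2+g$ from $v$.
The center of that disk is at distance at least $1+r_{w_i}$ from $w_i$.
The law of cosines therefore gives $2+g\ge 2(1+r_{w_i})\cos\alpha_i$, and so
\[
s_i\le 1-\frac{2\cos\alpha_i}{2+g}\le 1-\cos\alpha_i+\frac g2\le\frac{\beta_i^2}{2}.
\]
By the claim and \eqref{eq:angle},
\[
\beta_{i+1}-\beta_i\le\pi\sin\frac{\alpha_{i+1}-\alpha_i}{2}=\pi\sqrt{s_is_{i+1}}\le\frac{\pi}{2}\beta_i\beta_{i+1}.
\]
Thus $1/\beta_i-1/\beta_{i+1}\le\pi/2$.
Summing over $i$ and using $\beta_k\ge 1$, we get $1/\beta_0\le 2d$.

Now let $h=h_u(w)$.
We may assume $h\le 1$.
Since $r_w\le h$, the point $t$ where $D_v$ touches $D_w$ has $h_u(t)\le 2h$.
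In particular, $g\le 2h$.
Put $\ell=\abs{uv}\ge r_u+1$.
From $\abs{ut}^2=(\ell-1)^2+4\ell\sin^2(\alpha_0/2)$ we obtain
\[
4\ell\sin^2(\alpha_0/2)\le(r_u+2h)^2-r_u^2\le 4h\ell,
\]
so $\alpha_0\le\pi\sqrt h$.
Hence $1/(2d)\le\beta_0\le 5\sqrt h$, which gives $h\ge 1/(100d^2)\ge d^{-3}$.

In the situation of \ref{g:angle}, statement \ref{g:gap} gives $r_w\ge r_v/d^3$.
By \eqref{eq:angle}, the angle $\varphi$ at $v$ has $\sin^2(\varphi/2)\ge 1/(4d^3)$, so $\varphi\ge d^{-2}$.
As $\abs{uw}\le\abs{uv}$, this angle is at most the one at $w$, and hence at most $\pi/2$.

For \ref{g:ring}, note that some inner face has angle at least $\pi/(3d)$ at $u$.
By \eqref{eq:angle}, some neighbor of $u$ has radius at least $r_u/d^3$.
By \ref{g:gap}, every inner face $uww'$ satisfies $r_{w'}\ge\min\{r_u,r_w\}/d^3$.
Applying this at most $d-1$ times around $u$ proves \ref{g:ring}.

Next we prove \ref{g:low}.
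The segment $uz$ starts in an inner face $uww'$ and meets the edge $ww'$ at a point $p$.
We have $0\le h_u(p)\le h$ and $\abs{zp}\le h$.
Let $t$ be the point where $D_w$ touches $D_{w'}$.
The disk with center $p$ and radius $\abs{pt}$ lies in $D_w$ or in $D_{w'}$, so $\abs{pt}\le h_u(p)\le h$.
Hence $h_u(t)\le 2h$.
Assume $r_w\le r_{w'}$.
By Stewart's formula in the triangle $uww'$,
\[
2r_ur_w\le\frac{4r_ur_wr_{w'}}{r_w+r_{w'}}=\abs{ut}^2-r_u^2\le 4hr_u+4h^2\le 6hr_u.
\]
So $r_w\le 3h$ and $\abs{zw}\le\abs{zp}+\abs{pt}+r_w\le 5h$.

Finally, for \ref{g:two}, apply \ref{g:low} to $v$ and $z$ with $h=r_v/d^4$.
The resulting neighbor $w$ of $v$ has $r_w<r_u$, so $w\ne u$.
By \ref{g:gap}, $h_u(z)\ge h_u(w)-5h\ge r_v/(2d^3)$.
\end{proof}

Call a mapping $q\colon V(G)\to\R^2$ \emph{close} if every edge $uv$ satisfies
\[
\bigl\lvert\bigl(q(u)-q(v)\bigr)-(u-v)\bigr\rvert\le d^{-3}\abs{uv}.
\]

\begin{lemma}\label{lem:close}
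Every close mapping is a planar straight-line drawing of $G$ with the given embedding.
\end{lemma}

\begin{proof}
Move every vertex $v$ to $q(v)$ at constant speed.
All intermediate mappings are close, so each edge turns by at most $2d^{-3}$ and each angle changes by at most $4d^{-3}<d^{-2}$.
By \ref{g:angle}, no inner face degenerates.
Neither does the outer triangle, which starts equilateral.
So all faces keep their orientations, and the angles around each inner vertex still sum to $2\pi$.
The extension of $q$ that is affine on each inner face is therefore a local homeomorphism in the interior of the outer triangle, and it is injective on the boundary.
The number of inner faces covering a generic point equals the winding number of the new outer triangle around it, which is $1$ inside and $0$ outside.
It follows that the extension is injective.
\end{proof}

\section{Clusters}

Order the vertices by non-increasing radius, breaking ties arbitrarily.
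The word \emph{later} refers to this order.
For every vertex $u$, let $H_u=r_u/d^6$, and let $m_u$ be the largest number of the form $2^j$, with $j$ an integer, that does not exceed $r_u/d^{15}$.
A neighbor $v$ of $u$ is a \emph{small neighbor} of $u$ if $r_v\le H_u$.

Consider the vertices $z\ne u$ with $h_u(z)\le 4H_u$, and link two of them when their distance is at most $H_u$.
The connected components under these links are the \emph{clusters} of $u$.
The \emph{core} of such a cluster consists of its vertices $z$ with $h_u(z)\le 2H_u$.
Every small neighbor of $u$ lies in the core of a cluster of $u$.

\begin{lemma}\label{lem:clusters}
Let $C$ be a cluster of $u$, and let $v$ be later than $u$.
\begin{parts}
\item\label{c:diam}
The diameter of $C$ is at most $d^2H_u$.
\item\label{c:near}
Every vertex within distance $H_u$ of a vertex of the core of $C$ belongs to $C$.
\item\label{c:nest}
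If a cluster $C'$ of $v$ meets the core of $C$, then $H_v\le H_u/2$ and $C'\subseteq C$.
\item\label{c:final}
No neighbor of $u$ belongs to a cluster of $v$.
\end{parts}
\end{lemma}

\begin{proof}
By \ref{g:low}, the set $C$ is covered by at most $d$ disks of radius $20H_u$.
Its projection to any line is thus covered by $d$ intervals of length $40H_u$ and has no gap longer than $H_u$.
So its diameter is at most $41dH_u$, which gives \ref{c:diam}.

A vertex as in \ref{c:near} is different from $u$, has height at most $3H_u$ above $u$, and is linked to a vertex of $C$.

For \ref{c:nest}, let $z\in C'$ lie in the core of $C$.
By \ref{g:two}, we have $r_v/(2d^3)\le h_u(z)\le 2H_u$, so $H_v\le 4d^{-3}H_u$.
By \ref{c:diam}, the diameter of $C'$ is at most $H_u$, and \ref{c:near} gives $C'\subseteq C$.

If a neighbor $z$ of $u$ were in a cluster of $v$, then $h_u(z)=r_z\le h_v(z)\le 4r_v/d^6$, contrary to \ref{g:two}.
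This proves \ref{c:final}.
\end{proof}

By \ref{c:final}, every vertex is a small neighbor of at most one vertex.
The following lemma will give short descriptions to the coordinates of the small neighbors in a cluster.

\begin{lemma}\label{lem:line}
Let $1\le\abs{A}\le d$, let $\xi\colon A\to\R$, and let $W=\max\xi-\min\xi$.
There are $a_*\in A$ and $e\colon A\to\R$ with $e(a_*)=0$ such that the following hold for all $a,b\in A$.
\begin{parts}
\item\label{l:error}
$\abs{e(a)-e(b)}\le 4d^{-20}\abs{\xi(a)-\xi(b)}$.
\item\label{l:sum}
$\xi(a)+e(a)-\xi(a_*)$ is a sum of at most $\log\abs{A}$ simple numbers, each of absolute value at most $W$.
\end{parts}
\end{lemma}

\begin{proof}
We use induction on $\abs{A}$ and prove in addition that $\abs{e(a)}\le 2d^{-22}W\log\abs{A}$.
If $W=0$, take $e=0$.
Otherwise, split $A$ at a largest gap between the values of $\xi$ into parts $A_1$ and $A_2$ with $\abs{A_1}\ge\abs{A_2}$.
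The gap has length at least $W/d$.
For $i=1,2$, let $a_i$ and $e_i$ be given by the induction hypothesis for $A_i$.

Let $y=\xi(a_2)-\xi(a_1)$, and choose $j$ with $d^{22}/2<\abs{y}/2^j\le d^{22}$.
Rounding $y$ toward zero to a multiple of $2^j$ gives a simple number $s$ with $\abs{s}\le W$ and $\abs{s-y}\le 2d^{-22}W$.
Put $a_*=a_1$, let $e=e_1$ on $A_1$, and let $e=e_2+s-y$ on $A_2$.
The sums in \ref{l:sum} gain the term $s$ on $A_2$ and are unchanged on $A_1$.
Since $\log\abs{A_2}+1\le\log\abs{A}$, both \ref{l:sum} and the additional bound follow.
Statement \ref{l:error} is inherited when $a$ and $b$ lie in the same part.
Otherwise, $\abs{e(a)-e(b)}\le 4d^{-21}W\le 4d^{-20}\abs{\xi(a)-\xi(b)}$.
\end{proof}

We will perturb the two coordinates separately.
Let $x$ be either coordinate function on the plane, and let $L=d^{-6}$.
We use McShane's theorem \cite{McS}: a real-valued $L$-Lipschitz function on a subset of the plane extends to an $L$-Lipschitz function on the whole plane.

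The point of the next lemma is that the Lipschitz constant does not grow.
The small neighbors lie below all vertices of the cluster that must keep their values.
Lifting them and drawing them together shortens all the relevant distances, and this leaves room for the errors of Lemma~\ref{lem:line}.

\begin{lemma}\label{lem:step}
Let $C$ be a cluster of $u$, and suppose that the set $A$ of small neighbors of $u$ in $C$ is non-empty.
For every $L$-Lipschitz function $\delta\colon C\to\R$, there is an $L$-Lipschitz function $\delta'\colon C\to\R$ with the following properties.
\begin{parts}
\item\label{s:change}
$\delta'=\delta$ outside the core of $C$, and $\abs{\delta'-\delta}\le 3Ld^2H_u$ on $C$.
\item\label{s:sum}
For every $a\in A$, the number $x(a)+\delta'(a)$ is the sum of an integer multiple of $m_u$ and at most $\log d$ simple numbers, each of absolute value at most $2d^2H_u$.
\end{parts}
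\end{lemma}

\begin{proof}
Write $H=H_u$, and let $R$ be the set of vertices of $C$ outside the core.
Fix $a_0\in A$, and let $n$ be the unit vector pointing from $u$ to $a_0$.
By \ref{c:diam}, every $z\in C$ is within distance $d^2H$ of $a_0$, so
\[
0\le\abs{uz}-\langle z-u,n\rangle\le(d^2H)^2/r_u\le H/4.
\]
Vertices of $A$ have height at most $H$ above $u$, and vertices of $R$ have height more than $2H$.
Hence $\langle z-a,n\rangle\ge 3H/4$ for $a\in A$ and $z\in R$.
It follows that $\abs{a+\frac H2n-z}^2\le\abs{az}^2-H^2/2$.
Since $\abs{az}\le d^2H$, this gives
\[
\abs{a+\tfrac H2n-z}\le\abs{az}-\frac{H}{4d^2}.
\]

Put $c=1/(8d^4)$, and for $a\in A$ define the point $\hat a=a+\frac H2n-c(a-a_0)$.
Note that $c\abs{aa_0}\le H/(8d^2)$.
Extend $\delta$ to an $L$-Lipschitz function on the plane, and let $g(a)=\delta(\hat a)$.
For $a,b\in A$ and $z\in R$, we have
\begin{equation}\label{eq:slack}
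\begin{gathered}
\abs{g(a)-g(b)}\le L(1-c)\abs{ab},\qquad
\abs{g(a)-\delta(z)}\le L\abs{az}-\frac{LH}{8d^2},\\
\abs{g(a)-\delta(a)}\le\tfrac34LH.
\end{gathered}
\end{equation}

The function $\xi=x+g$ on $A$ is $2$-Lipschitz, so its values span an interval of length at most $2d^2H$.
Apply Lemma~\ref{lem:line} to it, and choose $e_0\in[0,m_u)$ so that $\xi(a_*)+e_0$ is an integer multiple of $m_u$.
Define
\[
\delta'(a)=g(a)+e(a)+e_0\quad\text{for $a\in A$},\qquad\delta'(z)=\delta(z)\quad\text{for $z\in R$}.
\]
Then \ref{s:sum} follows from \ref{l:sum}.
By \ref{l:error} and $m_u\le d^{-9}H$, we have
\[
\abs{e(a)-e(b)}\le 8d^{-20}\abs{ab}\le Lc\abs{ab},\qquad
\abs{e(a)+e_0}\le 8d^{-18}H+d^{-9}H\le\frac{LH}{8d^2}.
\]
Together with \eqref{eq:slack}, this shows that $\delta'$ is $L$-Lipschitz on $A\cup R$ and that $\abs{\delta'(a_0)-\delta(a_0)}\le LH$.
Extend $\delta'$ to an $L$-Lipschitz function on $C$.
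For every $z\in C$, we get $\abs{\delta'(z)-\delta(z)}\le LH+2L\abs{za_0}\le 3Ld^2H$, which proves \ref{s:change}.
\end{proof}

\section{The drawing}

We first combine the changes made in all clusters, and then we round the result.

\begin{lemma}\label{lem:global}
There is a function $\delta\colon V(G)\to\R$ with the following properties.
\begin{parts}
\item\label{d:lip}
$\abs{\delta(a)-\delta(b)}\le 13d^{-4}\abs{ab}$ for all vertices $a$ and $b$.
\item\label{d:sum}
If $v$ is a small neighbor of $u$, then $x(v)+\delta(v)$ is the sum of an integer multiple of $m_u$ and at most $\log d$ simple numbers, each of absolute value at most $2d^2H_u$.
\end{parts}
\end{lemma}

\begin{proof}
Start with $\delta=0$, and go through the vertices $u$ in order.
For each cluster $C$ of $u$ that contains a small neighbor of $u$, replace $\delta$ on $C$ by the function $\delta'$ from Lemma~\ref{lem:step}.

To justify this, we check that $\delta$ remains $L$-Lipschitz on every cluster that has not yet been treated.
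A step on $C$ changes values only in the core of $C$.
The other clusters of $u$ are disjoint from $C$.
By \ref{c:nest}, a cluster of a later vertex either avoids the core of $C$ or is contained in $C$.
In the former case its values are unchanged, and in the latter case it inherits the Lipschitz bound from $C$.

By \ref{c:final}, the values at the small neighbors of $u$ do not change after their clusters of $u$ have been treated.
So \ref{s:sum} gives \ref{d:sum}.

For \ref{d:lip}, fix $a$ and $b$.
We have $\abs{\delta(a)-\delta(b)}\le L\abs{ab}$ right after the last step on a cluster containing both, or at the start if there is no such step.
Every subsequent step that changes $\delta(a)$ is made on a cluster, of some vertex $u$, that has $a$ in its core and does not contain $b$.
By \ref{c:near}, we then have $H_u<\abs{ab}$.
By \ref{c:nest}, the values $H_u$ in successive such steps decrease by a factor of at least $2$, so they sum to at most $2\abs{ab}$.
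By \ref{s:change}, these steps change $\delta(a)$ by at most $6Ld^2\abs{ab}$ in total.
The same holds for $\delta(b)$.
In the end, $\abs{\delta(a)-\delta(b)}\le(1+12d^2)L\abs{ab}\le 13d^{-4}\abs{ab}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We define the position $q(v)$ of every vertex $v$ one coordinate at a time.
For a coordinate $x$, take $\delta$ from Lemma~\ref{lem:global}.
If $v$ is not a small neighbor of any vertex, let $q_x(v)$ be an integer multiple of $m_v$ nearest to $x(v)+\delta(v)$.
Otherwise, $v$ is a small neighbor of exactly one vertex $u$.
Write $x(v)+\delta(v)$ as in \ref{d:sum}, round each of the simple terms toward zero to an integer multiple of $m_v$, and let $q_x(v)$ be the resulting sum.
A simple number $k2^j$ is either unchanged by this rounding or becomes $k'm_v$ with $\abs{k'}\le\abs{k}$, so it stays simple.

Note that $m_u$ is an integer multiple of $m_v$ whenever $r_u\ge r_v$.
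Thus, in both cases, $q_x(v)$ is an integer multiple of $m_v$, and
\[
\abs{q_x(v)-x(v)-\delta(v)}\le dm_v\le d^{-14}r_v.
\]
An edge $uv$ has length $r_u+r_v$.
By \ref{d:lip}, each coordinate of its vector changes by at most $14d^{-4}\abs{uv}$.
Since $14\sqrt2\le d$, the mapping $q$ is close.
By Lemma~\ref{lem:close}, it is a planar straight-line drawing of $G$ with the given embedding.

It remains to check the slopes.
Let $uv$ be an edge with $r_u\ge r_v$.
For either coordinate $x$, the number $N=(q_x(v)-q_x(u))/m_v$ is an integer, and it suffices to show that $N\in\Sigma$.
We use the bounds $\abs{q_x(v)-q_x(u)}\le 2\abs{uv}\le 4r_u$ and $r_v<2d^{15}m_v$.

\begin{case}
\textit{$v$ is not a small neighbor of $u$.}

Then $r_u<d^6r_v$, so $\abs{N}\le 8d^{21}\le d^{22}$.
Hence $N$ is a simple integer and belongs to $\Sigma$.
\end{case}

\begin{case}
\textit{$v$ is a small neighbor of $u$.}

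As $q_x(u)$ is an integer multiple of $m_u$, we have $q_x(v)-q_x(u)=t_0+t_1+\dots+t_k$, where $t_0$ is an integer multiple of $m_u$, the numbers $t_1,\ldots,t_k$ are the rounded simple terms, and $k\le\log d$.
Their absolute values satisfy $\abs{t_1}+\dots+\abs{t_k}\le 2d^3H_u\le r_u$.
Hence $\abs{t_0}\le 5r_u\le 10d^{15}m_u$, and so $t_0$ is simple too.
Each $t_i/m_v$ is therefore a simple integer.
By \ref{g:ring}, its absolute value is at most $5r_u/m_v\le 10d^{15+3d}\le d^{4d}$.
Thus $N\in\Sigma$.\qedhere
\end{case}
\end{proof}

\section{A lower bound for close drawings}\label{sec:limit}

We have found one set of $d^{O(\log d)}$ slopes that supports a close drawing of every plane triangulation with maximum degree at most $d$.
The order of the exponent cannot be reduced.

\begin{proposition}
If every plane triangulation with maximum degree at most $d$ has a close drawing using only slopes from a set $S'$, then $\abs{S'}\ge d^{\Omega(\log d)}$.
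\end{proposition}

\begin{proof}
We use the following theorem of Gavoille, Peleg, P\'erennes and Raz \cite{GPPR}.
Suppose that the vertices of every binary tree with at most $n$ vertices can be labeled by elements of a set $\Lambda$ so that the distance between two vertices is a fixed function of their labels.
Then $\log\abs{\Lambda}=\Omega(\log^2n)$.

We encode trees by Ford circles \cite{Ford}.
Start with the interval $[0/1,1/1]$, and \emph{split} intervals $[p/k,p'/k']$ at their mediants $(p+p')/(k+k')$ finitely many times.
An interval with denominators $k$ and $k'$ obtained in this way has length $1/(kk')$.
Place a disk of diameter $1/k^2$ on the real axis at every endpoint $p/k$.
These disks and the lower half-plane form a packing of a triangulation, since each split inscribes a disk in a gap.
One fixed M\"obius transformation brings all such packings to the form of Section~\ref{sec:defs}, with the half-plane becoming the disk of an outer vertex $u$.
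All other vertices are neighbors of $u$.
The transformation is bi-Lipschitz on $[0,1]$, so the angle between two edges at $u$ is within an absolute constant factor of the distance between the corresponding fractions.

This remains true in a close drawing.
Indeed, let $uvw$ be an inner face with $r_v\ge r_w$ and with angles $\theta$ at $u$ and $\varphi$ at $v$.
Then $\sin\theta=\abs{vw}\sin\varphi/\abs{uw}$.
By \ref{g:angle}, passing to a close drawing multiplies the right side by a factor between $0.9$ and $1.1$.
The total angle at $u$ stays below $\pi/2$, so each angle $\theta$, and hence each sum of such angles, changes by a factor of at most $2$.
For the same reason, the angle between two edges at $u$ is determined by their slopes.

Call an interval \emph{balanced} if its denominators are within a factor of $2$ of each other.
When an interval is split, the part at an endpoint with the larger denominator is balanced; call it the \emph{chosen part}.
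The chosen part of a balanced interval has between $1/3$ and $1/2$ of its length.
Now split a balanced interval $I$ with smaller denominator $k$, and in each of its two parts pass to the chosen part twice.
We obtain two balanced intervals, one on each side of the mediant of $I$ and not containing it.
All denominators involved are at most $8k$.
So the lengths of these two intervals and their distances from the mediant are at least $\abs{I}/64$.

Fix a large constant $\beta\ge 200$, and let $T$ be a rooted binary tree with at most $n$ vertices.
We assign to every vertex $y$ of $T$ at depth $j$ a balanced interval $I_y$ with $\beta^{-j}/3<\abs{I_y}\le\beta^{-j}$.
The root gets $[0,1]$.
Given $I_y$, form the two intervals described above, and in each of them pass to chosen parts until the length is at most $\beta^{-j-1}$.
Assign the resulting intervals to the children of $y$.
This takes $O(n\log\beta)$ splits in total, so the triangulation has maximum degree at most $d$ for some $n=\Omega(d)$.
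Let $v_y$ be the vertex at the mediant of $I_y$.
If $y\ne y'$ and their lowest common ancestor has depth $j$, then the two mediants are at distance between $\beta^{-j}/192$ and $\beta^{-j}$.

Take a close drawing with slopes in $S'$, and label $y$ with its depth and the slope of $uv_y$.
The angle between $uv_y$ and $uv_{y'}$ lies between $\beta^{-j}/K$ and $K\beta^{-j}$, where $K$ is an absolute constant independent of $\beta$.
For $\beta>K^2$, the two labels thus determine $j$, and hence the distance between $y$ and $y'$ in $T$.
Therefore $\log(n\abs{S'})=\Omega(\log^2n)$, and the proposition follows.
\end{proof}

\end{document}
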